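\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\lcm}{\operatorname{lcm}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
Let $n\ge1$ and $k\ge2$ be integers and let $q$ be a prime power. We prove that every element of $M_n(\F_q)$ is a sum of two $k$th powers as soon as $\#M_n(\F_q)\ge k^{384}$. Thus the constant in Larsen's conjecture is polynomial in $k$, whereas the constants known so far grow like $\exp(c\log^2k)$. Only the exponent can be improved, and it cannot be lowered below $4\pi^2$. Over $\F_2$ and $\F_3$, the asymptotically optimal exponent is exactly $\pi^2/3$.
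\end{abstract}

\title{Matrix Waring Problem: A Polynomial Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Waring asked whether, for each $k$, a bounded number of $k$th powers is enough to represent every natural number as their sum, and Hilbert showed that it is. In large finite structures the number needed is often just two. Larsen, Shalev and Tiep \cite{LST} proved that two values of a fixed nontrivial word suffice to write any element of a large enough finite nonabelian simple group as a product. Small \cite{Sm} proved that every element of $\F_q$ is a sum of two $k$th powers when $q>(k-1)^4$. For matrix rings, Larsen conjectured the following (see \cite{KVZ}).
\begin{quote}
For each $k$ there is a constant $C_k$ such that $\#M_n(\F_q)>C_k$ forces every matrix in $M_n(\F_q)$ to be a sum of two $k$th powers.
\end{quote}

The case of large $q$ was settled by Kishore and Singh \cite{KS}, following \cite{Ki}. Kishore, Vasiu and Zhan \cite{KVZ} gave the explicit condition $q\ge(k-1)^4+6k$. Breaz \cite{Br} showed that $q^n>(k-1)^4$ is enough when $q\ne2$. Kishore and Mallick \cite{KM} then proved the full conjecture, with $C_k=(4k)^{8\lceil 8\log_2(4k)\rceil}$. Most recently, Luo, Yang and Cao \cite[Theorem 1.1]{LYC} proved, for all $q$, that every nonzero matrix is a sum of two $k$th powers of invertible matrices if
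\begin{equation}\label{lyc}
q^n>(k-1)^2(k-2)^2+3k-1\qquad(k\ge5),
\end{equation}
or if $q^n>5,16,41$ for $k=2,3,4$ respectively.

These theorems all require $q^n$ to exceed a power of $k$, while the conjecture is about $\#M_n(\F_q)=q^{n^2}$. As a result, even \eqref{lyc} gives only $C_k=2^{(16+o(1))(\log_2k)^2}$. We show that it is enough for the order of the ring to exceed a fixed power of $k$.

\begin{thm}\label{mainthm}
Let $k\ge2$. If
$$
\#M_n(\F_q)\ge k^{384},
$$
then every matrix in $M_n(\F_q)$ is a sum of two $k$th powers, and every nonzero matrix is a sum of two $k$th powers of invertible matrices.
\end{thm}

To measure how sharp this is, let $\kappa(n,q)$ be the least $k$ for which some matrix in $M_n(\F_q)$ is \emph{not} a sum of two $k$th powers. Theorem \ref{mainthm} and the elementary Lemma \ref{idem} give
$$
(\#M_n(\F_q))^{1/384}<\kappa(n,q)<\#M_n(\F_q)\qquad\text{for all }n\ge2\text{ and all }q.
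$$
So the theorem is optimal for each of these rings, up to the value of the exponent. Our second result concerns that value.

\begin{thm}\label{sharpthm}
In (1)--(3), $n\ge2$ and the implied constants are absolute.
\begin{enumerate}
\item If $q\in\{2,3\}$, then $\log_q\kappa(n,q)=\frac{3}{\pi^2}n^2+O(n\log n)$.
\item If $q\ge4$, then $\log_q\kappa(n,q)\le\frac{3}{4\pi^2}n^2+O(n\log n)$.
\item If $q=r^4$ with $r$ odd, then $\log_q\kappa(n,q)\le\frac{1}{4\pi^2}n^2+O(n\log n)$.
\item If $n\le3$ and $q=r^4$ with $r\equiv3\pmod 8$, then $q^{n/4}+1\le\kappa(n,q)\le32(q^{n/4}+1)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{maincor}
Let $C_k^*\ge1$ be the least constant for which Larsen's conjecture holds. Then
$$
4\pi^2\le\limsup_{k\to\infty}\frac{\log C_k^*}{\log k}\le384 .
$$
If only the field $\F_2$, or only the field $\F_3$, is allowed, then this upper limit equals $\pi^2/3$.
\end{cor}

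We have not determined the exact value of the upper limit when all fields are allowed. The proof of Theorem \ref{mainthm} has two steps.
\begin{enumerate}
\item Over any field, a nonscalar matrix of size at least $5$ is a sum of two matrices with prescribed characteristic polynomials, provided that the traces match and one of the polynomials has a root in the field.
\item Call $d$ \emph{good} if $\gcd(k,q^d-1)\le q^{d/4}$. When $q^{n^2}\ge k^{384}$, each of $n$ and $n-1$ is either good or a sum of two good integers. The corresponding fields $\F_{q^d}$ supply the polynomials for step (1), and they also take care of scalar matrices.
\end{enumerate}

Let us compare this with the earlier work. The arguments of \cite{Br,KM,LYC} take their $k$th powers from $\F_{q^n}$ and $\F_{q^{n-1}}$. That cannot work in our range: for $k=q^n-1$, the only $k$th powers in $\F_{q^n}$ are $0$ and $1$. The new point is step (2), which says that a single $k$ cannot spoil too many degrees at once. Partitions of $n$ already appear in \cite[\S2]{KVZ}, as a sufficient condition for scalar matrices; here we prove that a suitable partition exists. Our hypothesis allows $k$ up to $q^{n^2/384}$ rather than about $q^{n/4}$, so the gain is in large dimensions. In dimensions $n\le3$, Theorem \ref{sharpthm}(4) shows that Breaz's condition is already optimal up to a constant factor.

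Step (1) is due to Breaz \cite{Br} for fields other than $\F_2$. Over $\F_2$ it is proved in \cite{KM} for polynomials $f$ and $(t-\lambda)h$ with $f,h$ irreducible, and we need it for reducible ones. Our proof combines Breaz's Hessenberg matrices with the cyclic-vector reduction and the three-case division of \cite{KM}. A reordering of the basis replaces the counting of simple maps used there.

Section \ref{adddecomp} contains the linear algebra, including step (1), and \S\ref{good} contains step (2). Theorem \ref{mainthm} is proved in \S\ref{mainsec}. Theorem \ref{sharpthm} and Corollary \ref{maincor} are proved in \S\ref{optimal}.

\section{Additive decompositions in $M_n(F)$}\label{adddecomp}

In this section $F$ is an arbitrary field. We write $\chi_M$ for the characteristic polynomial of a matrix $M$, and $\tr(f)$ for the sum of the roots of a monic polynomial $f$.

\subsection{Prescribed characteristic polynomials}
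Call a square matrix $M$ \emph{Hessenberg} if $M_{j+1,j}\ne0$ for all $j$, and $M_{ij}=0$ whenever $i>j+1$. The following lemma is well known; compare \cite[\S2]{Br}.

\begin{lem}\label{hess}
Let $M\in M_m(F)$ be Hessenberg and let $f\in F[t]$ be monic of degree $m$. One can achieve $\chi_M=f$ by changing only the last column of $M$. One can also achieve it by changing only the first row.
\end{lem}
\begin{proof}
Let $p_j$ be the characteristic polynomial of the leading $j\times j$ block, with $p_0=1$. Expansion along the last column gives
$$
\chi_M=t\,p_{m-1}-\sum_{j=1}^m M_{jm}\Big(\prod_{i=j}^{m-1}M_{i+1,i}\Big)p_{j-1}.
$$
The products are nonzero, and $p_0,\dots,p_{m-1}$ is a basis of the polynomials of degree less than $m$. This proves the first claim. Reflection in the antidiagonal preserves the Hessenberg shape and the characteristic polynomial, and gives the second.
\end{proof}

\begin{prop}\label{split}
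Let $\dim W=m\ge4$, let $A\in\End_F(W)$ and $0\ne c\in W$, and let $h\in F[t]$ be monic of degree $m$. Then $W$ has a basis $e_1=c,e_2,\dots,e_m$ in which $A=S+B$, with $S$ Hessenberg and $\chi_B=h$.
\end{prop}
\begin{proof}
We shall choose the basis together with a second total order $\prec$ on $\{1,\dots,m\}$ whose largest element is $m$. We then write $A=S+B$, where $S$ is Hessenberg, and $B$ is Hessenberg after its rows and columns are arranged according to $\prec$. This is enough. Indeed, Lemma \ref{hess} lets us change column $m$ of $B$ so that $\chi_B=h$, and the opposite change in column $m$ of $S$ leaves $S$ Hessenberg.

For $i>j$ we prescribe $S_{ij}=1$ if $i=j+1$, and $S_{ij}=0$ otherwise. For $i\succ j$ we prescribe $B_{ij}=-1$ if $i$ is the immediate $\prec$-successor of $j$, and $B_{ij}=0$ otherwise. All other entries are free. So the splitting exists provided that the prescribed entries add up to $A_{ij}$ at every position with both $i>j$ and $i\succ j$. Call these positions \emph{critical}.

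Suppose first that $Ac\in Fc$ and that $A$ induces a scalar on $W/Fc$. Then $A$ is upper triangular in any basis starting with $c$. We take $\prec$ to be the usual order, and the prescribed entries add up to $0$ at all critical positions, as required.

Two cases remain.
\begin{enumerate}
\item If $Ac\notin Fc$, put $r=1$ and $e_1=c$.
\item If $Ac\in Fc$ and $A$ is nonscalar on $W/Fc$, put $r=2$ and $e_1=c$, and choose $e_2$ so that $e_1,e_2,Ae_2$ are linearly independent.
\end{enumerate}
In both cases there is a linear form $\ell$ that vanishes on $e_1,\dots,e_r$ and has $\ell(Ae_r)=-1$. In case (2) we also have $\ell(Ae_1)=0$. Extend $e_1,\dots,e_r$ to a basis $e_1,\dots,e_{m-1}$ of $\ker\ell$, and note that $r<m-1$. By adding multiples of $e_r$ to the new vectors, we arrange that $\ell(Ae_j)=0$ for $r<j<m-1$ and $\ell(Ae_{m-1})=1$. Finally choose $e_m$ with $\ell(e_m)=1$. Then $A_{mj}=\ell(Ae_j)$, so
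$$
A_{m,r}=-1,\qquad A_{m,m-1}=1,\qquad A_{mj}=0\ \text{ for all other }j<m .
$$
Now take the order
$$
m-1\prec m-2\prec\dots\prec r+1\prec1\prec\dots\prec r\prec m .
$$
The critical positions are $(m,j)$ for $j<m$, together with $(2,1)$ in case (2). In row $m$, the only nonzero prescribed entries are $S_{m,m-1}=1$ and $B_{m,r}=-1$, which agrees with $A$. In case (2) we have $S_{21}+B_{21}=0=A_{21}$, because $Ae_1\in Fe_1$.
\end{proof}

\begin{thm}\label{decomp}
Let $n\ge5$ and let $z\in M_n(F)$ be nonscalar. Let $f,h\in F[t]$ be monic of degrees $n$ and $n-1$, and let $\lambda\in F$ satisfy $\tr(z)=\tr(f)+\tr(h)+\lambda$. Then $z=x+y$ with $\chi_x=f$ and $\chi_y=(t-\lambda)h$.
\end{thm}
\begin{proof}
Choose $e_0\ne0$ that is not an eigenvector of $z$, and write $F^n=Fe_0\oplus W$. Then $z=\begin{pmatrix}a&b\\c&A\end{pmatrix}$ with $0\ne c\in W$. Write $A=S+B$ as in Proposition \ref{split}. In the basis $e_0,e_1,\dots,e_{n-1}$, the matrix $x=\begin{pmatrix}*&*\\c&S\end{pmatrix}$ is Hessenberg, so we can choose its first row to make $\chi_x=f$. Then $y=z-x=\begin{pmatrix}*&*\\0&B\end{pmatrix}$, and the trace condition shows that the corner entry of $y$ is $\lambda$.
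\end{proof}

\subsection{Scalar principal blocks}
The next lemma is needed only for Theorem \ref{sharpthm}(1). The existence of the scalar block is a special case of the interlacing theorem of S\'a \cite{Sa} and Thompson \cite{Th}; we give a direct proof.

\begin{lem}\label{block}
Let $z\in M_n(F)$ be not diagonalizable over $F$, and let $0\le s<n/2$. Then $z$ is similar to a matrix $\begin{pmatrix}cI_s&P\\Q&Z\end{pmatrix}$ with $c\in F$ and $Z$ nonscalar.
\end{lem}
\begin{proof}
We may assume $s\ge1$. Decompose $F^n$ into cyclic subspaces according to the invariant factors of $z$. The summands of dimension one, if any, share an eigenvalue $c$. After subtracting a scalar from $z$ we may assume that this eigenvalue is $0$, and we take $c=0$.

We construct a subspace $K$ with $K\cap zK=0$ and $\dim K\ge(n-1)/2$. Put every summand of dimension one into $K$. From a summand of even dimension $a$, with basis $u_i=z^iu_0$ for $0\le i<a$, take $u_0,u_2,\dots,u_{a-2}$. Group the summands of odd dimension at least $3$ in pairs. From a pair with cyclic bases $u_0,\dots,u_{a-1}$ and $v_0,\dots,v_{b-1}$, take the $(a+b)/2$ vectors
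$$
u_0,u_2,\dots,u_{a-3},\qquad v_0,\qquad u_{a-1}+v_1,\qquad v_3,v_5,\dots,v_{b-2}.
$$
The span of these vectors and their images contains $u_0,\dots,u_{a-2},v_0,v_1$. It therefore contains $u_{a-1}$ and the whole first summand, then $v_2$, and also $v_3,\dots,v_{b-1}$. So these $a+b$ vectors are independent. If one summand is left unpaired, take $u_0,u_2,\dots,u_{a-3}$ from it. This gives $K$.

Choose $K_0\subseteq K$ of dimension $s$, and a complement of $K_0$ that contains $zK_0$. The resulting block form has upper left block $cI_s$.

Suppose that $Z$ is scalar. Since $z$ is not diagonalizable, $P$ or $Q$ is nonzero. A matrix is similar to its transpose, so we may assume $Q\ne0$. As $n-s>s$, there is a nonzero row $\ell$ with $\ell Q=0$. Choose a column $w$ with $Qw\ne0$. Conjugation by $\begin{pmatrix}I&w\ell\\0&I\end{pmatrix}$ keeps the block $cI_s$ and replaces $Z$ by $Z-Qw\ell$. This is nonscalar, because $Qw\ell$ has rank one and $n-s\ge2$.
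\end{proof}

\section{Character Sums and Good Degrees}\label{good}

Fix $k$ and $q$, and put $k_d=\gcd(k,q^d-1)$. The $k$th powers in $\F_{q^d}$ are the same as the $k_d$th powers. Recall that $d$ is \emph{good} if $k_d\le q^{d/4}$; otherwise call it \emph{bad}. Call a monic irreducible polynomial over $\F_q$ \emph{admissible} if it has a root $\alpha$ that is a $k$th power in $\F_q(\alpha)$. For example, $t$ and $t-1$ are admissible.

\begin{lem}\label{power}
A matrix over $\F_q$ that is annihilated by a product of distinct admissible polynomials is a $k$th power.
\end{lem}
\begin{proof}
The underlying space is a direct sum of fields $\F_q(\alpha)$. On each of them the matrix acts as multiplication by $\alpha=\beta^k$ for some $\beta\in\F_q(\alpha)$. Multiplication by the elements $\beta$ gives a $k$th root.
\end{proof}

The following consequences of the classical estimates are essentially those used in \cite{Sm,Br,KM}.

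\begin{lem}\label{weil}
Let $d\ge11$ be good.
\begin{enumerate}
\item Every $a\in\F_{q^d}^\times$ is a sum of two nonzero $k$th powers in $\F_{q^d}$.
\item Every $b\in\F_q$ is the trace of an admissible polynomial of degree $d$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $Q=q^d$ and $e=k_d$, so that $e^2\le\sqrt Q$.

(1) By the Hasse--Weil bound, the smooth projective curve $X^e+Y^e=aZ^e$ has at least
$$
Q+1-(e-1)(e-2)\sqrt Q>(3e-2)\sqrt Q>3e
$$
points over $\F_Q$. At most $3e$ of them have $XYZ=0$.

(2) For each nontrivial additive character $\Psi$ of $\F_Q$ we have $|\sum_{u\in\F_Q}\Psi(u^e)|\le(e-1)\sqrt Q$; see \cite[Theorem 5.32]{LN}. By orthogonality of the additive characters of $\F_q$, at least $q^{d-1}-(e-1)q^{d/2}$ elements $u\in\F_Q$ satisfy $\tr_{\F_Q/\F_q}(u^e)=b$. The proper subfields of $\F_Q$ containing $\F_q$ have fewer than $2q^{d/2}$ elements in all, so $u^e$ lies in one of them for at most $2eq^{d/2}$ values of $u$. Since
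$$
q^{d/2-1}\ge2^{7/4}q^{d/4}>3e,
$$
some $u^e$ has trace $b$ and degree $d$. Take its minimal polynomial.
\end{proof}

We now show that bad degrees cannot be too dense. A prime power dividing $k$ contributes to $k_d$ only when $d$ lies in a certain arithmetic progression. If it contributes to many nearby degrees, it must divide $q^m-1$ for a small $m$, and those numbers are small. We make this precise using Fej\'er's triangular weights. For an integer $L\ge1$ put
$$
\nu(x)=\max(L-|x|,0),\qquad G_e(c)=\sum_{j\in\Z}\nu(je-c)\quad(e\ge1,\ c\in\mathbb R).
$$

\begin{lem}\label{fejer}
\begin{enumerate}
\item We have $G_e(c)\le G_e(0)$ for all $e$ and $c$.
\item Let $w$ be a nonnegative, finitely supported function on the positive integers. Suppose that $\sum_{d:\,e\mid d}w(d)\le G_e(0)$ for every integer $e\ge1$. Then
$$
\sum_d w(d)\log_qk_d\le L\log_qk+\frac{L^3-L}{3}.
$$
\end{enumerate}
\end{lem}
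\begin{proof}
(1) Let $\mathbf 1$ be the indicator function of $[0,L)$, so that $\nu(x)=\int\mathbf 1(y)\mathbf 1(y+x)\,dy$. The function $g(y)=\sum_j\mathbf 1(y+je)$ has period $e$, and $G_e(c)=\int_0^eg(y)g(y-c)\,dy$. Now apply the Cauchy--Schwarz inequality.

(2) Let $\rho$ run over the prime powers $\ell^i>1$ that divide $k$ and are coprime to $q$. Put $\Lambda(\rho)=\log_q\ell$, and let $e(\rho)$ be the order of $q$ modulo $\rho$. Then
$$
\log_qk_d=\sum_{\rho:\ e(\rho)\mid d}\Lambda(\rho),\qquad\sum_\rho\Lambda(\rho)\le\log_qk,\qquad G_e(0)=L+2\sum_{0<m<L,\ e\mid m}(L-m).
$$
Consequently
$$
\sum_dw(d)\log_qk_d\le\sum_\rho\Lambda(\rho)\,G_{e(\rho)}(0)\le L\log_qk+2\sum_{m=1}^{L-1}(L-m)\log_qk_m .
$$
Finally, $\log_qk_m<m$ and $\sum_{m=1}^{L-1}(L-m)m=(L^3-L)/6$.
\end{proof}

\begin{prop}\label{partition}
Let $N\ge1$, and suppose that $k^{384}\le q^{(N+1)^2}$. Then either $N$ is good, or $N=d+d'$ with $d,d'$ good and $d>d'\ge11$.
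\end{prop}
\begin{proof}
Suppose that both alternatives fail. Since $N$ is bad, $N/4<\log_qk\le(N+1)^2/384$, which forces $N\ge94$. Let $L$ be an integer with $|N-12L|\le6$. Then $L\ge1$ and $N/2-L\ge11$.

Consider the pairs of integers $\{N/2-x,\,N/2+x\}$ with $0<x<L$. Here $x$ runs over the integers in this range if $N$ is even, and over the halves of odd integers if $N$ is odd. Each pair contains a bad number. Select one bad number $d$ from each pair and put $w(d)=\nu(d-N/2)=L-x$. Put $w(N)=L/2$, and $w(d)=0$ for all other $d$.

We check the hypothesis of Lemma \ref{fejer}(2). If $e\nmid N$, then
$$
\sum_{d:\,e\mid d}w(d)\le G_e(N/2)\le G_e(0).
$$
If $e\mid N$, then $e$ divides both members of a pair or neither, and only one member was selected. Since $L\le G_e(0)$, in this case
$$
\sum_{d:\,e\mid d}w(d)\le\tfrac12G_e(N/2)+\tfrac12L\le G_e(0).
$$

According as $N$ is even or odd, $\sum_x(L-x)$ equals $L(L-1)/2$ or $L^2/2$, and $\sum_xx(L-x)$ equals $(L^3-L)/6$ or $(2L^3+L)/12$. In either case,
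$$
\sum_dw(d)\,d\ge\frac{NL}{2}+\sum_x(L-x)\Big(\frac N2-x\Big)\ge\frac{NL(L+1)}{4}-\frac{2L^3+L}{12}.
$$
Every $d$ in the support of $w$ is bad, so $\log_qk_d>d/4$. Lemma \ref{fejer}(2) now gives
$$
L\log_qk+\frac{L^3-L}{3}>\frac{NL(L+1)}{16}-\frac{2L^3+L}{48}.
$$
Multiplying by $384/L$ and rearranging, we obtain
$$
384\log_qk>24N(L+1)-144L^2+120=N^2+24N+120-(N-12L)^2>(N+1)^2 .
$$
This contradicts the hypothesis.
\end{proof}

\section{Main Theorem}\label{mainsec}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The zero matrix equals $0^k+0^k$, so it is enough to prove the second assertion. If $n\le11$, then $q^n\ge k^{384/11}>k^4$. This exceeds the thresholds of \cite[Theorem 1.1]{LYC} recalled at \eqref{lyc}, and that theorem applies.

Let $n\ge12$. Apply Proposition \ref{partition} to $N=n$ and to $N=n-1$. We get
$$
n=\sum_id_i,\qquad n-1=\sum_jd_j',
$$
where each sum has one term or two distinct terms, and all terms are good and at least $11$.

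Suppose $z=aI_n$ with $a\ne0$. By Lemma \ref{weil}(1), $a=\alpha_i^k+\beta_i^k$ with $\alpha_i,\beta_i\in\F_{q^{d_i}}^\times$. Identify $\F_q^n$ with $\bigoplus_i\F_{q^{d_i}}$. Multiplication by $(\alpha_i)$ and by $(\beta_i)$ gives invertible matrices whose $k$th powers add up to $z$.

Suppose $z$ is nonscalar. By Lemma \ref{weil}(2), there is a product $h$ of admissible polynomials of degrees $d_j'$. By the same lemma, there is a product $f$ of admissible polynomials of degrees $d_i$ with $\tr(f)=\tr(z)-\tr(h)-1$. Theorem \ref{decomp} gives $z=x+y$ with $\chi_x=f$ and $\chi_y=(t-1)h$. In each of these two polynomials, the irreducible factors are admissible and have distinct degrees. So $x$ and $y$ are $k$th powers by Lemma \ref{power}. Neither polynomial vanishes at $0$, so $x$, $y$ and their $k$th roots are invertible.
\end{proof}

\section{Optimality of the Bound}\label{optimal}

Let $\Phi_d$ be the $d$th cyclotomic polynomial, so that $\Phi_d(q)=q^{\varphi(d)}\prod_{j\mid d}(1-q^{-j})^{\mu(d/j)}$. Since $\prod_{j\ge1}(1-2^{-j})>1/4$, the number $\Phi_d(q)$ is within a factor $4$ of $q^{\varphi(d)}$. We combine this with Mertens' estimate $\sum_{d\le x}\varphi(d)=3x^2/\pi^2+O(x\log x)$ and with the identity $\sum_{d\le x,\,2\mid d}\varphi(d)=\sum_{i\ge1}\sum_{d\le x/2^i}\varphi(d)$. Uniformly for $q\ge2$ and $x\ge2$, we get
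\begin{equation}\label{cyc}
\log_q\prod_{d\le x}\Phi_d(q)=\frac{3x^2}{\pi^2}+O(x\log x),\qquad
\log_q\prod_{d\le x,\ 2\mid d}\Phi_d(q)=\frac{x^2}{\pi^2}+O(x\log x).
\end{equation}

\subsection{The fields with two and three elements}
We start with a known obstruction, valid for every $q$ (see \cite[\S1]{KVZ}).

\begin{lem}\label{idem}
Let $n\ge2$. If $k\ge n$ is a multiple of the exponent of $GL_n(\F_q)$, then some matrix in $M_n(\F_q)$ is not a sum of two $k$th powers. In particular,
$$
\kappa(n,q)\le\#GL_n(\F_q)\qquad\text{and}\qquad\kappa(n,q)\le q^n\prod_{d\le n}\Phi_d(q).
$$
\end{lem}
\begin{proof}
Every matrix is similar to the direct sum of a nilpotent matrix and an invertible one, so all $k$th powers are idempotent. If $z=E+E'$ with $E,E'$ idempotent, then $(z-I)^2=I-E-E'+EE'+E'E$ commutes with $E$ and $E'$. Let $z-I$ be multiplication by a generator $\gamma$ of $\F_{q^n}^\times$. The order of $\gamma^2$ exceeds $q^{n/2}-1$, so $\gamma^2$ has degree $n$ and the commutant of $(z-I)^2$ is a field. Then $E,E'\in\{0,I\}$, which is impossible because $z$ is nonscalar.
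\end{proof}

Over $\F_2$ and $\F_3$ every scalar is a sum of two idempotents. We show that a very small supply of further $k$th powers is then enough. The splitting into upper and lower block triangular parts is a device also used in \cite{KVZ}.

\begin{prop}\label{small}
Let $q\in\{2,3\}$, $n\ge8$ and $2\le d\le n-1$. Suppose that $(\F_{q^d}^\times)^k$ contains a subgroup $H$ with $\#H>2n$, all of whose elements other than $1$ have degree $d$ over $\F_q$. Then every matrix in $M_n(\F_q)$ is a sum of two $k$th powers.
\end{prop}
\begin{proof}
Put $j=\lfloor(n-1)/d\rfloor$ and $s=n-1-jd$. From $n\le(j+1)d\le2jd$ we get $0\le s<n/2$ and $n-s=jd+1\ge5$.

The elements of $H\setminus\{1\}$ have $(\#H-1)/d\ge j+1$ distinct minimal polynomials, all admissible. These do not all have the same trace. Otherwise a generator $\gamma$ of $H$ would satisfy $\tr(\gamma)=\dots=\tr(\gamma^{d+1})$. Then $\gamma-1\ne0$ would be orthogonal to the basis $\gamma,\dots,\gamma^d$ under the nondegenerate trace form of $\F_{q^d}/\F_q$.

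So we can choose distinct such polynomials $p_1,\dots,p_{j+1}$ with $\tr(p_1)\ne\tr(p_2)$. Put $f_1=p_1p_3\cdots p_{j+1}$ and $f_2=p_2p_3\cdots p_{j+1}$; both have degree $jd$. Since $q\le3$ and $\tr(f_1)\ne\tr(f_2)$, the sums $\tr(f_a)+\tr(f_b)$ with $a,b\in\{1,2\}$ cover $\F_q$.

Let $z\in M_n(\F_q)$. If $z$ is diagonalizable over $\F_q$, it is a sum of two idempotents. Otherwise, by Lemma \ref{block}, we may assume that $z=\begin{pmatrix}cI_s&P\\Q&Z\end{pmatrix}$ with $Z$ nonscalar. Write $c=\epsilon+\epsilon'$ with $\epsilon,\epsilon'\in\{0,1\}$, and choose $a,b$ with $\tr(Z)=\tr(f_a)+\tr(f_b)+2-c$. By Theorem \ref{decomp}, $Z=X+Y$ with $\chi_X=(t-1+\epsilon)f_a$ and $\chi_Y=(t-1+\epsilon')f_b$. Then
$$
z=\begin{pmatrix}\epsilon I_s&P\\0&X\end{pmatrix}+\begin{pmatrix}\epsilon'I_s&0\\Q&Y\end{pmatrix}.
$$
The two summands are annihilated by $t(t-1)f_a$ and $t(t-1)f_b$ respectively. By Lemma \ref{power}, both are $k$th powers.
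\end{proof}

\begin{remark}
In particular, for $q\in\{2,3\}$ and $n\ge8$, two $k$th powers suffice unless $k$ is divisible by \emph{every} prime $\ell>2n$ that divides $\#GL_{n-1}(\F_q)$. For $q+n\le5$, the exponents for which two powers suffice are classified in \cite{KVZ}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{sharpthm}(1)]
The upper bound follows from Lemma \ref{idem} and \eqref{cyc}. For the lower bound, let $n\ge8$ and $k=\kappa(n,q)$. For $3\le d<n$, let $\Psi_d$ be the largest divisor of $q^d-1$ composed of primes modulo which $q$ has order exactly $d$. The numbers $\Psi_d$ are pairwise coprime. Any other prime factor of $\Phi_d(q)$ divides $d$ and divides $\Phi_d(q)$ only once; this is a standard fact for $d\ge3$. Hence $\Psi_d\ge\Phi_d(q)/d$.

In the subgroup of $\F_{q^d}^\times$ of order $\Psi_d$, the $k$th powers form a group of order $\Psi_d/\gcd(k,\Psi_d)$. Its elements other than $1$ have degree $d$, so by Proposition \ref{small} its order is at most $2n$. Therefore
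$$
k\ge\prod_{3\le d<n}\gcd(k,\Psi_d)\ge\prod_{3\le d<n}\frac{\Phi_d(q)}{2n^2},
$$
and \eqref{cyc} finishes the proof.
\end{proof}

\subsection{Scalar obstructions}
Over larger fields, scalar matrices fail for much smaller $k$. The strongest examples come from the classical fact that the Hermitian curve over $\F_{R^2}$ gains no new points over $\F_{R^4}$. We include its short proof in the next lemma.

\begin{lem}\label{herm}
Let $R$ be an odd prime power. Let $u,v\in\F_{R^4}$ each be zero or of multiplicative order coprime to $R+1$. If $a=u+v$ satisfies $a^{2(R-1)}=1$, then $u/a,\,v/a\in\F_R$ and $a^{R-1}=1$.
\end{lem}
\begin{proof}
Both $u$ and $v$ are $(R+1)$th powers in $\F_{R^4}$. So is $a$, because $2(R-1)$ divides $(R^4-1)/(R+1)$. Thus $u/a=X^{R+1}$ and $v/a=Y^{R+1}$, where $X,Y\in\F_{R^4}$ and $X^{R+1}+Y^{R+1}=1$.

Put $P_i=(X^{R^i},Y^{R^i},1)$ for $i\in\Z/4\Z$. For the nondegenerate bilinear form $x_1y_1+x_2y_2-x_3y_3$, the curve equation and its $R^i$th powers say that $P_i\perp P_{i+1}$ for all $i$. Hence the span of $P_0,P_2$ is orthogonal to the span of $P_1,P_3$. The $R$th power map shows that these spans have the same dimension. Their dimensions add up to at most $3$, so both are lines and $P_2=P_0$. Thus $X,Y\in\F_{R^2}$, and $u/a,\,v/a\in\F_R$.

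At least one of $u,v$ is nonzero, say $u$. Then $u^{R-1}=a^{R-1}\in\{1,-1\}$. Since $R+1$ is even, $u$ has odd order, so this value is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharpthm}(2) and (3)]
Let $\mathcal D=\{d:1\le d\le n/2\}\cup\{n\}$. Every polynomial of degree $n$ has an irreducible factor whose degree lies in $\mathcal D$. Put
$$
M=\lcm\{q^d-1:d\in\mathcal D\}\ \text{ in (2)},\qquad M=\lcm\{r^d+1:d\in\mathcal D\}\ \text{ in (3)},
$$
and let $k=n!\,(q^2-1)M$.

In (2), $M$ divides $(q^n-1)\prod_{d\le n/2}\Phi_d(q)$. In (3), $r^d+1$ is the product of the $\Phi_e(r)$ with $e\mid2d$ and $e\nmid d$, and all such $e$ are even. So there $M$ divides $(r^n+1)\prod_{e\le n,\,2\mid e}\Phi_e(r)$. By \eqref{cyc}, $\log_qk$ satisfies the bound claimed in each case. It remains to find a matrix that is not a sum of two $k$th powers.

We first show that the nonzero eigenvalues of a $k$th power in $M_n(\F_q)$ have order coprime to $M$. Each eigenvalue of a matrix lies in some $\F_{q^j}$ with $j\le n$. So it is enough to prove $v_\ell(q^j-1)\le v_\ell(k)$ for $j\le n$ and all primes $\ell\mid M$, where $v_\ell$ is the $\ell$-adic valuation. If $\ell$ is odd, there is $d\in\mathcal D$ with $1\le v_\ell(q^d-1)\le v_\ell(M)$. In (3) this follows from $q^d-1=(r^d+1)(r^d-1)(r^{2d}+1)$. Then
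$$
v_\ell(q^j-1)\le v_\ell(q^{dj}-1)=v_\ell(q^d-1)+v_\ell(j)\le v_\ell(k).
$$
If $\ell=2$, then $q$ is odd and $v_2(q^j-1)\le v_2(q^2-1)+v_2(j)\le v_2(k)$.

Now suppose that $aI_n=A^k+B^k$. Choose an eigenvalue $u$ of $A^k$ whose degree $d$ over $\F_q$ lies in $\mathcal D$. Then $v=a-u\in\F_{q^d}$ is an eigenvalue of $B^k$. Each of $u,v$ is zero or has order coprime to $M$.

In (2), $q^d-1$ divides $M$, so $u,v\in\{0,1\}$ and $a\in\{0,1,2\}$. As $q\ge4$, some $a\in\F_q$ is excluded.

In (3), choose $a\in\F_{r^2}$ with $a^{r-1}=-1$, and put $R=r^d$. Then $\F_{q^d}=\F_{R^4}$, $R+1$ divides $M$, and $a^{R-1}=(-1)^d$. By Lemma \ref{herm}, $d$ is even and $u\in a\F_R$. Since $d$ is even, $a\in\F_R\subseteq\F_{q^{d/2}}$. Hence $u\in\F_{q^{d/2}}$, which contradicts the choice of $d$. So $aI_n$ is not a sum of two $k$th powers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharpthm}(4)]
The lower bound is the theorem of Breaz \cite{Br} quoted in the introduction. For the upper bound, put $R=r^n=q^{n/4}$ and $k=32(R+1)$. Choose $a\in\F_q$ with $a^{r-1}=-1$ if $n$ is odd, and with $a^{r^2-1}=-1$ if $n=2$. In both cases $a^{R-1}=-1$.

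Since $n\le3$, all eigenvalues of matrices in $M_n(\F_q)$ lie in $\F_{R^8}$. The number
$$
\frac{R^8-1}{R+1}=(R-1)(R^2+1)(R^4+1)
$$
shares no odd prime factor with $R+1$. Its $2$-part divides $32$, because $r\equiv3\pmod8$. Hence the nonzero eigenvalues of $k$th powers have order coprime to $R+1$.

Suppose $aI_n=A^k+B^k$. As $n\le3$, the matrix $A^k$ has an eigenvalue $u$ in $\F_{q^n}=\F_{R^4}$, and $v=a-u$ is an eigenvalue of $B^k$. Lemma \ref{herm} gives $a^{R-1}=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
The upper bound is Theorem \ref{mainthm}. For the lower bound, take $q=81$ and $k=\kappa(n,81)$. By Theorem \ref{mainthm}, $k\to\infty$ as $n\to\infty$. By Theorem \ref{sharpthm}(3), $C_k^*\ge81^{n^2}\ge k^{4\pi^2-o(1)}$.

Finally, fix $q\in\{2,3\}$. If two $k$th powers do not suffice in $M_n(\F_q)$, then $k\ge\kappa(n,q)$. By Theorem \ref{sharpthm}(1), $q^{n^2}\le k^{\pi^2/3+o(1)}$ as $k\to\infty$, and the exponent is attained along $k=\kappa(n,q)$.
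\end{proof}

\end{document}
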